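\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\Fb}{\overline{\mathbb F}_p}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\sF}{\mathcal F}
\newcommand{\sL}{\mathcal L}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sW}{\mathcal W}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{Tr}}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Pencils of exponential sums]{Pencils of exponential sums and Weil representations of finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

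\begin{abstract}
Let $f$ and $g$ be linear combinations of $x$ and the monomials $x^{p^i+1}$. We determine the geometric monodromy group of the family of exponential sums $t\mapsto\sum_x\psi(f(x)+tg(x))$ for all such $f$ and $g$, in every characteristic $p$, and we do the same for any number of parameters. If $p$ is odd, there are no linear terms, and $\deg f>\deg g>0$, the group is always $\Sp_{2n}(q)$ or $\SU_n(q)$ in a total Weil representation, and it depends only on which monomials occur. The case of two monomials is due to Katz and Tiep.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a prime $p$, possibly $2$, a nontrivial additive character $\psi$ of $\F_p$, and a prime $\ell\ne p$. For a finite field $k\supseteq\F_p$ put $\psi_k=\psi\circ\Tr_{k/\F_p}$. Katz and Tiep \cite[Theorems 9.2 and 10.2]{KT2} studied the local system on $\A^1$ attached to the sums
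$$t\mapsto\sum_{x\in k}\psi_k\bigl(x^{q^n+1}+tx^{q^m+1}\bigr),\qquad n>m>0,\quad\gcd(n,m)=1,$$
where $q$ is a power of $p$. They proved that its geometric monodromy group is $\Sp_{2n}(q)$ if $nm$ is even and $\SU_n(q)$ if $nm$ is odd, assuming that $p$ is odd, that $q^n>9$ and, apart from three small pairs, that $m<n/2$.

Their book \cite{KT3} treats all binomials in all characteristics, as well as the families in which every lower monomial carries its own parameter. Less is known when some coefficients are frozen. The paper \cite{KT4} studies two-parameter specializations by means of the fourth moment, and shows that monodromy is constant over a dense open set of values of the frozen coefficients. The family $x^{q^n+1}+x^{q+1}+tx^2$ was treated in \cite{KT1} when $p\nmid 2n\log_pq$, and its case $n=2$ is studied further in \cite{HT}. To our knowledge, no earlier result covers one parameter with arbitrary frozen coefficients, or a parameter multiplying an arbitrary combination of the monomials.

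In this paper we treat \emph{every} line
$$t\mapsto\sum_{x\in k}\psi_k\bigl(f(x)+tg(x)\bigr),$$
and indeed every affine subspace, in the space spanned by $x$ and the $x^{p^i+1}$. Suppose first that there are no linear terms. Let $q$ be the largest power of $p$ such that all exponents which occur have the form $q^i+1$, and let $q^n+1>2$ be the largest of them. The geometric monodromy group is then as follows.
$$\begin{array}{l|c|c}
&\text{leading coefficient fixed}&\text{leading coefficient moving}\\ \hline
\text{all $i$ odd}&\SU_n(q)&\GU_n(q)\\
\text{some $i$ even, }p>2&\Sp_{2n}(q)&\{\pm1\}\times\Sp_{2n}(q)\\
\text{some $i$ even, }p=2&H.\Omega^-_{2n}(q)&H.\Omega^-_{2n}(q)
\end{array}$$
Here $H$ is extraspecial of order $pq^{2n}$. In particular, a single free coefficient already produces the whole group, whatever the values of the other coefficients. Linear terms which cannot be removed by translating $x$ extend the groups in the first two rows by $H$. They leave the third row unchanged, with one exception: for $p=2$ and $a\neq0$, the line $t(x^5+ax^3+a^2x)$ has group $\SL_2(5)$.

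A general line is not related to any hypergeometric sheaf, so we work instead with the root space $V$ of the additive polynomial of van der Geer and van der Vlugt \cite{GV}. Counting points on a curve gives the orbits of monodromy on $V$. Known results on transitive groups, which rest on the classification of finite simple groups, then leave one possibility to exclude: monodromy might preserve a vector space structure over too large a field. The main step is to show that the valuations of the roots can be recovered from the action of inertia. Hence, for an automorphism $\phi$ of $V$ commuting with monodromy, the function $\phi(v)/v$ has no zeros or poles, and so is constant. For earlier work on Galois groups of additive polynomials, see Abhyankar--Inglis \cite{AI}, Elkies \cite{El} and M\"uller \cite{Mu}. A Newton polygon analysis of $V$ for one particular line appears in \cite{HT}.

The main results are Theorems \ref{main-V}, \ref{main-weil} and \ref{main-extra}. The first gives the monodromy of $V$. The second gives the first two rows of the table, together with the arithmetic monodromy groups. The third deals with all remaining cases.

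\section{Preliminaries on van der Geer--van der Vlugt polynomials}

Let $\sQ$ be the $\Fb$-span of $x$ and the $x^{p^i+1}$, where $i\ge0$ if $p$ is odd and $i\geq1$ if $p=2$. All these exponents are prime to $p$. We write $F^\circ$ for $F\in\sQ$ with its linear term deleted, and call $F$ a \emph{form} if $F=F^\circ$.

Let $\Lambda\subset\sQ$ be an affine subspace of finite positive dimension whose general member has degree $p^N+1$, with $N\ge1$. Let $\Lambda^*\subseteq\Lambda$ be the open set of members of that degree. The groups $H^1_c(\A^1_{\Fb},\sL_{\psi(F)})$ form a lisse $\overline{\mathbb Q}_\ell$-sheaf $\sF$ on $\Lambda^*$. It has rank $p^N$, is pure of weight one, and has trace function $F\mapsto-\sum_{x\in k}\psi_k(F(x))$. We write $G$ for its geometric monodromy group.

The \emph{exponents of $\Lambda$} are those occurring in its general member. Write the exponents other than $1$ as $q^i+1$, $i\in J$, with $q$ a power of $p$ and $\gcd J=1$. Put $n=\max J$, so that $q^n=p^N$. We say that $\Lambda$ has
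\begin{itemize}
\item \emph{type U} if all $i\in J$ are odd;
\item \emph{type S} if some $i\in J$ is even and $p$ is odd;
\item \emph{type O} if some $i\in J$ is even and $p=2$. In this case $n\ge2$.
\end{itemize}
We call $\Lambda$ \emph{fixed} if the coefficient of $x^{p^N+1}$ is constant on it, and \emph{moving} otherwise. A line is always written as $f+tg$ with $g\neq0$ and $\deg f\ne\deg g$. Thus $\Lambda^*=\A^1$ if $\deg f>\deg g$, and $\Lambda^*=\G_m$ if $\deg f<\deg g$. In the second case $f=0$ is allowed.

The following constructions go back to \cite{GV}; see also \cite{El,TT}. For $F=cx+\sum_{i\le n}c_ix^{q^i+1}$ over a perfect field, put
$$B_F(x,y)=F(x+y)-F(x)-F(y),\qquad E_F(x)=\sum_i\bigl(c_ix^{q^i}+(c_ix)^{q^{-i}}\bigr),$$
and $\beta(v,x)=\sum_i\sum_{l=1}^i(c_ivx^{q^i})^{q^{-l}}$. Telescoping gives
\begin{equation}\label{beta}
\beta(v,x)^q-\beta(v,x)=B_F(v,x)-xE_F(v).
\end{equation}
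If $c_n\ne0$, then $E_F^{q^n}=c_n^{q^n}x^{q^{2n}}+\dots+c_nx$ is a separable polynomial, and $V=\ker E_F$ has dimension $2n$ over $\F_q$. These spaces form a local system on $\Lambda^*$. We write $\rho$ for its monodromy representation and $\Gamma$ for its geometric monodromy group.

\begin{lem}\label{upper}
The pairing $\langle v,w\rangle=\beta(v,w)-\beta(w,v)$ is a symplectic $\F_q$-form on $V$, so that $\Gamma\le\Sp_{2n}(q)$.
\begin{enumerate}[\rm(i)]
\item In type U we have $\Gamma\le\GU_n(q)$, and $\det_{\F_{q^2}}\rho$ is the Kummer character of a $(q^2-1)$-th root of $-c_n^{1-q^n}$. Hence $\det\Gamma$ is trivial if $\Lambda$ is fixed, and is $\mu_{q+1}$ if $\Lambda$ is moving.
\item If $p=2$, then $\beta(v,v)$ is a quadratic form of minus type on $V$, and $\Gamma\le\Omega^-_{2n}(q)$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{beta}, these forms take values in $\F_q$. Their isometry types are constant on the connected space of all $F$ with $c_n\neq0$, so we may compute them at $F=x^{q^n+1}$. There $V=\{v:v^{q^{2n}}=-v\}$ and $\langle v,w\rangle=\Tr_{\F_{q^{2n}}/\F_q}(vw^{q^n})$, which is nondegenerate. For $p=2$ we get $\beta(v,v)=\Tr_{\F_{q^n}/\F_q}(v^{q^n+1})$. This has $(q^n+1)(q^{n-1}-1)$ nonzero singular vectors, so it has minus type.

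In type U, the space $V$ is stable under $\F_{q^2}$, and $\langle\lambda v,w\rangle=\langle v,\lambda^qw\rangle$ for $\lambda\in\F_{q^2}$. So the centralizer of $\F_{q^2}$ in $\Sp(V)$ is $\GU_n(q)$. The Moore determinant $\Delta$ of an $\F_{q^2}$-basis transforms by $\det\rho$ and satisfies $\Delta^{q^2-1}=(-1)^nc_n^{1-q^n}$. As $n$ is odd, $\gcd(q^n-1,q^2-1)=q-1$, and (i) follows.

Let $p=2$, and let $F$ be defined over a finite field $k\supseteq\F_q$. The fixed space $V\cap k$ of Frobenius is the radical of the alternating form $\Tr_{k/\F_q}B_F$ on $k$, so its dimension is congruent to $[k:\F_q]$ modulo $2$. Now $\Omega^-_{2n}(q)$ consists of the isometries with even-dimensional fixed space, and (ii) follows from the Chebotarev theorem.
\end{proof}

The stalk $\sF_F$ is an eigenspace for $z\mapsto z+1$ in $H^1_c$ of the curve $C_F:z^p-z=F(x)$. Put $\tilde\beta=\beta+\beta^p+\dots+\beta^{q/p}$. By \eqref{beta}, for any $v$ and any $w$ with $w^p-w=F(v)$, the map
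\begin{equation}\label{iso}
(x,z)\mapsto(x+v,\ z+\tilde\beta(v,x)+w)
\end{equation}
is an isomorphism $C_{F+E_F(v)x}\to C_F$. Those with $v\in V$ form the group $H$ of all automorphisms of $C_F$ which commute with $z\mapsto z+1$ and cover a translation of $x$. It is a central extension of $V$ by $\F_p$ with commutator pairing $\Tr_{\F_q/\F_p}\langle\,,\rangle$, so it is extraspecial.

The centre of $H$ acts faithfully on the $p^N$-dimensional space $\sF_F$. Hence $H$ acts faithfully and irreducibly, and elements of $H$ lying over distinct vectors of $V$ are linearly independent operators. Monodromy normalizes $H$ and acts on $H/Z(H)=V$ through $\rho$. In particular, it is finite modulo scalars.

\begin{lem}\label{linear}
Let $G^\circ$ be the geometric monodromy group attached to $\Lambda^\circ=\{F^\circ:F\in\Lambda\}$; it is trivial if $\Lambda^\circ$ is a point. The generic stalks can be identified so that $HG=HG^\circ$.
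\end{lem}

\begin{proof}
Let $F=F^\circ+cx$ be the generic member, and choose $v$ with $E_F(v)=c$. Then \eqref{iso} gives an isomorphism $C_F\to C_{F^\circ}$ which matches the two groups $H$. Its Galois conjugates also commute with $z\mapsto z+1$ and cover translations, so they differ from it by elements of $H$.
\end{proof}

For $p$ odd, let $\chi_2$ be the quadratic character and $\mathsf G=\sum_{x\in\F_p}\psi(x^2)$. We use two consequences of the character formula \cite{Th} for a total Weil representation $\omega$ of $\Sp_{2N}(p)$. Every character value has the form $\pm\mathsf G^a$, and the value at $\sigma$ is $\chi_2((-1)^N\det(\sigma-1))$ if $\sigma-1$ is invertible. For any $p$, the total Weil representation $\zeta_{n,q}$ of $\GU_n(q)$ has character $\sigma\mapsto(-1)^n(-q)^{\dim_{\F_{q^2}}\ker(\sigma-1)}$; see \cite{Ge}.

\begin{prop}\label{weil}
Suppose that $\Lambda$ consists of forms.
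\begin{enumerate}[\rm(i)]
\item In type S, put $\sW=\sF\otimes\bigl(-\chi_2(2(-1)^N)\mathsf G\bigr)^{-\deg/\F_p}$. Then $\sW\cong(\omega\circ\rho)\otimes\sL_{\chi_2(c_n)}$ for a total Weil representation $\omega$.
\item In type U, work over a field containing $\F_{q^2}$ and put $\sW=\sF\otimes(-q)^{-\deg/\F_{q^2}}$. Then $\sW\cong\zeta_{n,q}\circ\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We prove this on the space $(\G_m\times\A^N)/\F_p$ of all forms of degree $p^N+1$. Each $v\in V$ has a unique lift to $H$ which is inverted by the involution $(x,z)\mapsto(-x,z)$. This identifies $H$, compatibly with Galois, with the standard Heisenberg group of $V$. By Schur's lemma, $\sF\cong(\omega\circ\rho)\otimes\lambda$ for some character $\lambda$.

A Frobenius trace on $\sF$ is, up to sign, the Gauss sum of a quadratic form over $\F_p$, so it is $\pm\mathsf G^a$ for some $a$. The same is therefore true for $\lambda$, and purity shows that $\lambda\mathsf G^{-\deg}$ has order at most $2$. By Kummer theory, such a character is determined by its values at the points $cx^{p^N+1}$ with $c\in\F_p^\times$. There the trace on $\sF$ is $-\chi_2(c)\mathsf G$. Frobenius has characteristic polynomial $T^{2N}+1$ on $V$, so its trace in $\omega$ is $\chi_2(2(-1)^N)$. This gives (i).

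(ii) Let $F$ be defined over $k$, with $[k:\F_{q^2}]=d$. Then $\Tr_{k/\F_q}F(x)=\Tr_{k/\F_{q^2}}(xE_F(x))$ is a Hermitian form on $k$ with radical $V\cap k$, of dimension $r$, say. Diagonalizing it gives $\sum_x\psi_k(F(x))=(-q)^{d-r}q^{2r}=(-q)^{d+r}$. Since $n$ is odd, the two sides of (ii) have the same Frobenius traces, and both are semisimple.
\end{proof}

\section{Factorizations, orbits, and irreducibility}

Call $g$ \emph{exceptional} if $p=2$ and $g=b(x^5+ax^3+a^2x)$ with $ab\ne0$. This is a multiple of a Dickson polynomial, and
\begin{equation}\label{dickson}
g(x)-g(y)=b(x-y)\prod_{\alpha\in\F_4\smallsetminus\F_2}(x^2+\alpha xy+y^2+\alpha^2a).
\end{equation}
The use of the theorems of Schur and Burnside in the next proof follows Fried \cite{Fr}.

\begin{lem}\label{factor}
Let $g\in\sQ$ have degree $p^N+1>2$, and suppose that it is not a monomial. Let $h=g$; if $p=2$ and $g$ is a form, allow also $h=g/x^2$. Let $D$ be the gcd of the exponents of $h$. Then $(h(x)-h(y))/(x^D-y^D)$ is irreducible, unless $h$ is exceptional.
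\end{lem}

\begin{proof}
We may take $h$ monic. Let $d=\deg h$, and let $\gamma$ be the difference between its two largest exponents. Then $\gamma\ge d/2$ if $p$ is odd. If $p=2$, then $d$ is odd and $\gamma\ge2d/5$, with equality only if $d=5$. In particular, every proper divisor of $d$ is at most $\gamma$. Write $h=\tilde h(x^D)$ and $r=\deg\tilde h$.

(i) \emph{The polynomial $\tilde h$ is indecomposable.} Otherwise $h=u(v(x))$, where $v$ is monic without constant term and its degree $e$ satisfies $D<e<d$. We cannot have $v=x^e$, since $e\nmid D$. Let $e'\geq1$ be the second exponent of $v$. As $p\nmid\deg u$, the second exponent of $h$ is $d-e+e'$. Then $\gamma<e$, a contradiction.

(ii) \emph{The monodromy group of $\tilde h$ is $2$-transitive, unless $h$ is exceptional.} It is primitive by (i), and inertia at $\infty$ gives an $r$-cycle. Suppose it is not $2$-transitive. By Schur and Burnside, $r\geq3$ is prime and the group is $\F_r\rtimes C$ for a proper subgroup $C<\F_r^\times$. Put $\tilde\gamma=\gamma/D$, so that $2r/5\le\tilde\gamma<r$ and $\tilde\gamma\ge2$. The equation $\tilde h(X)=z^r$ has a root
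$$X(z)=z+cz^{1-\tilde\gamma}+\cdots\in\Fb((1/z)),\qquad c\ne0,$$
and its roots are the $X(\xi^iz)$, $i\in\F_r$, where $\xi$ has order $r$. The resolvent $w_a=r^{-1}\sum_i\xi^{-ai}X(\xi^iz)$ is the part of $X(z)$ with exponents congruent to $a$ modulo $r$. The group $C$ permutes the $w_a$ by multiplication on the index. So if $w_a\ne0$, then $\prod_{b\in aC}w_b^r$ is a nonzero polynomial in $z^r$, whence
$$\sum_{b\in aC}\deg_z w_b\ge0.$$
But $\deg w_1=1$, while $\deg w_b\le1-\tilde\gamma$ for $b\ne1$, and $w_{1-\tilde\gamma}\neq0$. This forces $\tilde\gamma=2$, $C=\{\pm1\}$ and $X=w_1+w_{-1}$. Thus $r=5$, and so $p=2$ and $d=5$. The invariants $w_1w_{-1}$ and $w_1^5+w_{-1}^5$ are polynomials in $z^5$, so they equal $c$ and $h(X)+\text{const}$ respectively. Hence $h=x^5+cx^3+c^2x$.

(iii) If $h$ is not exceptional, the curve $(\tilde h(X)-\tilde h(Y))/(X-Y)=0$ is irreducible by (ii). This finishes the proof when $D=1$. If $D>1$, then $h=x^{\pm1}S(x)$, where $S$ is additive and not a monomial. Let $p^j$ be the least exponent of $S$. Then $\tilde h$ vanishes to order $(p^j\pm1)/D$ at $0$, and to order $p^j$ at some $X_0\ne0$. These orders are coprime, so our curve has a single branch at $(0,X_0)$, on which $\ord X=p^j$ and $\ord Y=0$. Using also the symmetric branch, we see that $X^aY^b$ is a $D$-th power only if $D$ divides $a$ and $b$. By Kummer theory, the pullback of the curve by $(X,Y)=(x^D,y^D)$ is irreducible.
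\end{proof}

Call a function on an irreducible curve over $\Fb$ \emph{trivial} if it equals $u^p-u$ for a rational function $u$. A function with a pole of order prime to $p$ is not trivial. Call a line $f+tg$ \emph{normalized} unless $g$ has degree $2$ and a nonzero linear term. In that excluded case, completing the square in $g$ and using \eqref{beta} gives a normalized line, and changes $\sF$ geometrically only by a twist $\sL_{\psi(ct)}$.

\begin{prop}\label{components}
Let $f+tg$ be a line with $f\ne0$. Consider either of the following situations:
\begin{enumerate}[\rm(a)]
\item $f$ and $g$ are forms, and $\Phi_F(x,y):=B_F(x,y)$;
\item the line is normalized, and $\Phi_F(x,y):=F(y)-F(x)$.
\end{enumerate}
Let $Z\neq\{x=0\}$ be a component of $\Phi_g=0$ on which $\Phi_f$ is trivial. Then $Z$ is a line $y=\zeta x$ on which $\Phi_f$ vanishes.
\end{prop}

\begin{proof}
The exponents of $\Phi_F(x,\zeta x)$ are among those of $F$, so they are prime to $p$. This settles the case of a line through the origin. Suppose that $Z$ is not such a line. Then $g$ is not a monomial, and $\deg g=p^M+1$ with $M\ge1$.

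By Hensel's lemma, the roots $y$ of $\Phi_g(x,y)$ are series $y=\zeta x+\delta\in\Fb((1/x))$ with $\deg\delta\le0$. There is one for each root $\zeta$ of $\zeta^{p^M}+\zeta$ in (a), and of $\zeta^{p^M+1}-1$ in (b). Each is a branch of a component, and that component is a line through the origin exactly when $\Phi_g(x,\zeta x)=0$. It suffices to find a branch of $Z$ on which $\Phi_f$ has positive degree prime to $p$.

(i) Suppose that $\deg f>\deg g$, and take any branch of $Z$. For $F\in\{f,g\}$, the difference $\Phi_F(x,y)-\Phi_F(x,\zeta x)$ is $B_F(x,\delta)$ in (a), and $B_F(\zeta x,\delta)+F(\delta)$ in (b). In both cases it has degree $\deg F-1+\deg\delta$. Taking $F=g$, we find $\deg\delta=e-p^M$, where $e=\deg\Phi_g(x,\zeta x)$ is an exponent of $g$ smaller than $\deg g$. So for $F=f$ the difference has degree
$$e^*=p^N-p^M+e,$$
which is prime to $p$. It remains to check that $e^*\ne\deg\Phi_f(x,\zeta x)$. We have $p^{N-1}+1<e^*<p^N+1$, so that $e^*$ is not an exponent of $f$, unless $p=2$, $M=N-1$ and $e=1$. In that event we are in (b) and $\zeta\ne1$. Then $\zeta^{2^N+1}=\zeta^{-1}\ne1$, so $\Phi_f(x,\zeta x)$ has degree $2^N+1>e^*$.

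(ii) Suppose that $\deg f<\deg g$. Take $\zeta$ of order $\gcd(2,p-1)(p^N-1)$ in (a), and of order $p^N+1$ in (b). Then $\Phi_{x^e}(1,\zeta)$ vanishes for $e=p^N+1$, but for no smaller exponent $e$ of $f$ or $g$. So the corresponding branch is not on a line through the origin, and $\Phi_f$ has degree $\deg f$ on it.

In (a) we have $2B_g=g(x+y)-g(x-y)$ for $p$ odd, and $B_g=xy(h(x)-h(y))$ with $h=g/x^2$ for $p=2$. Thus in both situations Lemma \ref{factor} shows that $Z$ is the only component which is not a line through the origin, unless $g$ is exceptional. So $Z$ contains our branch. If $g$ is exceptional, each conic in \eqref{dickson} has a branch with $\zeta$ of order $5$.
\end{proof}

\begin{cor}\label{orbits}
Let $\Lambda$ be a line $f+tg$.
\begin{enumerate}[\rm(i)]
\item Suppose that $f,g$ are forms and that $\Lambda$ has at least two exponents. Then the number of $\Gamma$-orbits on $V\smallsetminus\{0\}$ is $1$ in type S, and is $q$ in types U and O.
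\item Suppose that $\Lambda$ is normalized and that its exponents have gcd $1$. Then $G$ is irreducible, unless $f=0$ and $g$ is exceptional. In that case $G$ has two irreducible constituents.
\end{enumerate}
\end{cor}

\begin{proof}
Let $k$ run through the extensions of a sufficiently large finite field. By Weil's bound, the sum of $\psi_k(\Phi_f)$ over the $k$-points of a component is $\#k+O(\sqrt{\#k})$ if $\Phi_f$ is trivial on it, and is $O(\sqrt{\#k})$ otherwise.

(i) Sum $\psi_k(B_f+tB_g)=\psi_k(yE_{f+tg}(x))$ over $t,y\in k$ and $x\in k^\times$ in two ways. This gives
$$\#\{(t,x)\in k\times k^\times:E_{f+tg}(x)=0\}=\sum_{x\ne0,\ B_g(x,y)=0}\psi_k(B_f(x,y)).$$
The components of the curve on the left correspond to the orbits in question, except for one extra component $t=0$ when $f=0$. On the right, Proposition \ref{components} shows that only the lines $y=\zeta x$ on which $B_f$ and $B_g$ vanish contribute, except that when $f=0$ Lemma \ref{factor} gives one extra component. So the number of orbits is
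$$\#\{\zeta\in\Fb:\zeta^{q^i}=-\zeta\text{ for all }i\in J\}.$$
For $p=2$ this is $q$. For $p$ odd, a nonzero solution has $\zeta^2\in\F_q$. This forces $\zeta^q=-\zeta$ and all $i\in J$ odd, and the claim follows.

(ii) Put $S_t=\sum_x\psi_k(f(x)+tg(x))$. By \cite[Proposition 2.1]{KT2}, the commuting algebra of $G$ has dimension $\limsup_k(\#k)^{-2}\sum_{t\in\Lambda^*(k)}|S_t|^2$. Also
$$(\#k)^{-2}\sum_{t\in k}|S_t|^2=(\#k)^{-1}\sum_{g(x)=g(y)}\psi_k(f(y)-f(x)).$$
If $f\ne0$, only the diagonal contributes, and the term $t=0$ is negligible. If $f=0$, the term $t=0$ contributes $1$. The curve $g(x)=g(y)$ then has two components, or three if $g$ is exceptional.
\end{proof}

\section{Local monodromy and fields of linearity}

In this section $\Lambda$ is a line $f+tg$ of forms, and dimensions are taken over $\F_p$. Write
$$g=\sum_{i=j}^Mb_ix^{p^i+1}\quad(b_jb_M\ne0),\qquad Q=p^{N-M},\qquad E=E_{f+tg}.$$
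Thus $Q=1$ exactly when the line is moving. The polynomial $E^{p^N}$ has coefficients in $K=\Fb(t^Q)$. As $\Fb(t)/K$ is purely inseparable, $\Gamma=\mathrm{Gal}(K(V)/K)$.

Fix a place of $K(V)$ over $0$ or $\infty$, with inertia group $I$ and wild inertia group $P$. Scale its valuation $\nu$ so that $\nu(K^\times)=\mathbb Z$. Then $\nu$ filters $V$ by $I$-stable subspaces. We use three standard facts.
\begin{itemize}
\item For $v\in V$, the orbit length $|Iv|$ is the ramification index of $K(v)/K$. So it is divisible by the denominator of $\nu(u)$ for every nonzero $u\in K(v)$.
\item The graded piece of valuation $s$ embeds in $\Fb$. The group $I$ acts on it through multiplication by a character whose order is the prime-to-$p$ part of the denominator of $s$. In particular, $P$ acts trivially on it.
\item If a group $X$ acts on a symplectic space $W$, then $[W,X]=(W^X)^\perp$.
\end{itemize}

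We begin at $\infty$, where we write the valuation as a degree, with $\deg t=1$. As $\deg x$ increases, the dominant term of $E(x)$ is, up to a constant, successively
$$x^{p^{-N}},\quad(tx)^{p^{-M}},\quad(tx)^{p^{-j}},\quad tx^{p^j},\quad tx^{p^M},\quad x^{p^N}.$$
The first and last are omitted if $Q=1$. So the Newton polygon gives a filtration $0=V_0\subseteq V_1\subseteq\dots\subseteq V_5=V$ with the following data. Columns of dimension $0$ are to be ignored.
\begin{equation}\label{table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|ccccc}
a&1&2&3&4&5\\ \hline
\deg v\text{ for }v\in V_a\smallsetminus V_{a-1}&-\frac Q{Q-1}&-1&-\frac1{p^j+1}&0&\frac1{p^N-p^M}\\
\dim V_a/V_{a-1}&N-M&M-j&2j&M-j&N-M\\
\text{order of the character}&Q-1&1&p^j+1&1&Q-1\\
\text{a divisor of }|Iv|&1&Q&Q(p^j+1)&Qp&p^N
\end{array}
\end{equation}
For $a\ne4$, the last row is read off from the denominator of $(\deg v)/Q$. For $a=4$, put $S(x)=b_0x+\sum_ib_ix^{p^i}$ and write $E(v)=0$ as
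\begin{equation}\label{unit}
tS(v)=-\sum_{i\ge1}(b_itv)^{p^{-i}}-E_f(v).
\end{equation}
The right side has degree $p^{-j'}$, where $j'$ is the least positive index with $b_{j'}\ne0$. Write $v=x_0+u$ with $x_0\in\Fb$ and $\deg u<0$. Then $S(x_0)=0$ and $p^j\deg u=p^{-j'}-1$, so $Qp^{j+j'}$ divides $|Iv|$.

\begin{lem}\label{infty}
An element of $\GL(V)$ which commutes with the inertia group of a place over $\infty$ preserves the valuation at that place.
\end{lem}

\begin{proof}
We recover the filtration from the action of $I$. If $Q=1$, then $V_1=0$ and $V_4=V$. If $Q>1$, then $p$ divides $|Iv|$ for all $v\notin V_1$, so $V_1=V^P$. Moreover $[V,P]\subseteq V_4$, and comparing dimensions gives $V_4=[V,P]=V_1^\perp$.

In both cases $W=V_4/V_1$ is symplectic, and $I$ acts trivially on $V_2/V_1$ and on $V_4/V_3$. If the class of $v$ in $W$ is fixed by $I$, then $|Iv|\le|V_1|=Q$, so $v\in V_2$. Hence $V_2/V_1=W^I$. Comparing dimensions again gives $V_3/V_1=[W,I]$.
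\end{proof}

If the line is moving and has at least two exponents, let $p^{N-l}+1$ be the second largest. All terms of $E^{p^N}$ other than $b_Ntx$ are $p^l$-th powers in $\Fb[t,x]$. Therefore
\begin{equation}\label{power}
tv\text{ is a $p^l$-th power in $K(v)$, for every }v\in V.
\end{equation}

\begin{lem}\label{zero}
Suppose that the line is moving. An element of $\GL(V)$ which commutes with the wild inertia group of a place over $0$ preserves the valuation at that place.
\end{lem}

\begin{proof}
Normalize by $\ord t=1$. If $f=0$, all nonzero roots have order $-1/(p^N+1)$, so there is nothing to prove, and $P=1$.

Let $\deg f=p^m+1$. As $\ord x$ decreases, the dominant term of $E(x)$ is successively $(tx)^{p^{-N}}$, $x^{p^{-m}}$, $x^{p^m}$, $tx^{p^N}$. So the filtration is $W_1\subseteq W_2\subset V$. Its graded pieces have valuations
$$\frac1{p^{N-m}-1},\qquad0,\qquad-\frac1{p^N-p^m},$$
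and dimensions $N-m$, $2m$, $N-m$.

If $v\in W_2\smallsetminus W_1$, write $v=x_0+u$ with $x_0\in\Fb$ and $\ord u>0$. Then $E_f(v)=-E_{tg}(v)$ has order $p^{-N}$, so $\ord u=p^{m-N}$, and $p$ divides $|Iv|$. If $v\notin W_2$, then $\ord(tv)=(p^N-p^m-1)/(p^N-p^m)$. The numerator is prime to $p$, since $m=0$ occurs only for $p$ odd. By \eqref{power},
\begin{equation}\label{top}
p^{l+m}\text{ divides }|Iv|.
\end{equation}
Hence $W_1=V^P$, and $W_2=[V,P]$ by dimensions.
\end{proof}

\begin{lem}\label{ppart}
In type S, the order of $\Gamma$ is divisible by $p^{\min(N,2)}$.
\end{lem}

\begin{proof}
For a fixed line, use the last column of \eqref{table}. Suppose that the line is moving. If $g$ is a monomial, then $f\ne0$ and $l+m=N$, so \eqref{top} applies. Otherwise there is a root $v$ of degree $0$ at $\infty$, and $p$ divides $|Iv|$. If $N\ge2$, then $tS(v)+(b_1tv)^{1/p}$ lies in $K(v)$ by \eqref{power}. By \eqref{unit} its degree is $p^{-i}$ for some $i\ge2$, so $p^2$ divides $|Iv|$.
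\end{proof}

\begin{prop}\label{field}
Let the line have type S or O, and let $\F\subseteq\mathrm{End}_{\F_p}(V)$ be a subfield normalized by $\Gamma$. Let $\Gamma_0$ be its centralizer in $\Gamma$. Suppose that some $\Gamma_0$-orbit spans $V$, and that $\Gamma_0=\Gamma$ if $p=2$. Then $\F\subseteq\F_q$.
\end{prop}

\begin{proof}
(i) We claim that $\Gamma/\Gamma_0$ has order prime to $p$, and is trivial unless $j=N$. We may assume that $p$ is odd. The cyclic group $\Gamma/\Gamma_0$ permutes freely the eigenspaces of $\F$ on $\overline V=V\otimes\Fb$. So if $\Gamma_1\supseteq\Gamma_0$ has prime index $r$ in $\Gamma$, then $\overline V$ is induced from a $\Gamma_1$-module $W$.

For a given inertia group write $I=P\rtimes\langle\tau\rangle$. On each graded piece found above with nontrivial character, the eigenvalues of $\tau$ are the conjugates of one root of unity, each occurring once. Also $Q-1\ne p^j+1$ for $j\ge1$. So every eigenvalue of $\tau$ other than $1$ has multiplicity at most $2$ on $\overline V$.

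Suppose that $r=p$. The cyclic extension of $K$ cut out by $\Gamma_1$ is ramified at $0$ or $\infty$, so we can choose the place and $\sigma\in P\smallsetminus\Gamma_1$. Then $\overline V=\bigoplus_{i=0}^{p-1}\sigma^iW$, and so $(\sigma-1)^2\ne0$. We have $\tau\in\Gamma_1$ and $\sigma^{-i}\tau\sigma^i\in\tau(P\cap\Gamma_1)$. Hence $\tau$ has the same eigenvalues on all the $\sigma^iW$, and its multiplicities are divisible by $p$. Thus $\tau=1$. This happens only at $\infty$, with $Q=1$ and $j=0$. But then the filtration has just two steps, so $(\sigma-1)^2=0$, a contradiction.

Suppose that $r\ne p$. Then the line is moving, and the cyclic extension is ramified at $\infty$. There $\tau\notin\Gamma_1$, so its eigenvalues, counted with multiplicity, are stable under multiplication by $\mu_r$. By \eqref{table}, the eigenvalue $1$ has multiplicity $2(N-j)$ and all others are simple. Hence $j=N$, which proves the claim.

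(ii) Let $\phi\in\F^\times$ and $0\ne v\in V$. We show that $\phi(v)$ and $v$ have the same valuation at every place of $K(V)$. Over $\Lambda^*$, both are units. Over $0$ on a moving line, apply (i) and Lemma \ref{zero}. Over $\infty$, apply (i) and Lemma \ref{infty} if $j<N$; if $j=N$, all nonzero roots have the same degree.

Therefore $\phi(v)=\lambda v$ for a constant $\lambda\in\Fb^\times$. The same $\lambda$ serves for the whole $\Gamma_0$-orbit of $v$. Choosing an orbit which spans $V$, we see that $\phi$ is multiplication by $\lambda$. So $E(\lambda x)$ and $E(x)$ have the same roots, whence $E(\lambda x)=\lambda^{q^n}E(x)$. Comparing coefficients gives $\lambda^{q^i}=\lambda^{q^{-i}}=\lambda^{q^n}$ for all $i\in J$. Since $\gcd J=1$, we get $\lambda\in\F_{q^2}$. Since $J$ contains both an even and an odd integer, $\lambda\in\F_q$.
\end{proof}

\section{Transitive subgroups of finite classical groups}

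We need two consequences of the classification of finite simple groups. The first is Hering's theorem, in the symplectic form given in \cite[Theorem 5]{BNRT}. The other groups listed there for odd $p$ fail the divisibility hypothesis below.

\begin{thm}\label{hering}
Let $p$ be odd, and let $X\le\Sp_{2N}(p)$ be transitive on nonzero vectors, of order divisible by $p^{\min(N,2)}$. Then $\Sp_{2a}(p^b)\le X\le\Sp_{2a}(p^b)\rtimes C_b$, a field-extension subgroup, for some factorization $N=ab$.
\end{thm}

The second is contained in the classification of maximal factorizations of almost simple groups \cite[Theorem A, Tables 1--3]{LPS}; see also \cite{GGP}. A \emph{point} is a one-dimensional subspace.

\begin{thm}\label{lps}
\begin{enumerate}[\rm(i)]
\item Let $n\ge3$ be odd and $(n,q)\ne(3,2)$. A subgroup of $\GU_n(q)$ which is transitive on isotropic points and on nonisotropic points contains $\SU_n(q)$.
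\item Let $q$ be even and $n\ge3$. If a proper subgroup of $\Omega^-_{2n}(q)$ is transitive on singular points and on nonsingular points, then $n$ is odd and the subgroup lies in a field-extension subgroup $\GU_n(q)$.
\end{enumerate}
\end{thm}

The two omitted cases are elementary.

\begin{lem}\label{small}
Theorem \ref{lps}{\rm(i)} also holds for $(n,q)=(3,2)$. For $q$ even, no proper subgroup of $\Omega_4^-(q)$ is transitive on the vectors of norm $1$.
\end{lem}

\begin{proof}
Let $X\le\GU_3(2)$ be transitive on both sets of points, and let $\overline X$ be its image in $\mathrm{PGU}_3(2)=3^2\rtimes\SL_2(3)$. The twelve nonisotropic points form four orthogonal frames, which are permuted through $\SL_2(3)\to\mathsf A_4$. So the image of $\overline X$ in $\SL_2(3)$ contains $Q_8$. There are nine isotropic points, so $\overline X$ meets $3^2$ nontrivially, and hence contains it. Thus $\mu_3X\geq\SU_3(2)=3^{1+2}\rtimes Q_8$. Taking commutators shows that $\mu_3\le X$.

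In the second statement there are $q(q^2+1)$ vectors of norm $1$, and $\Omega_4^-(q)\cong\SL_2(q^2)$. By Dickson's list of subgroups, a proper subgroup of order divisible by $q(q^2+1)$ exists only for $q=2$, and then has order $10$. It is not regular on the ten vectors, because their stabilizers have even order and all involutions of $\SL_2(4)$ are conjugate.
\end{proof}

\section{Monodromy groups: Total Weil representations}

\begin{thm}\label{main-V}
Suppose that $F^\circ$ is not constant on $\Lambda$. Then $\Gamma=\Sp_{2n}(q)$ in type S, and $\Gamma=\Omega^-_{2n}(q)$ in type O. In type U, we have $\Gamma=\SU_n(q)$ if $\Lambda$ is fixed, and $\Gamma=\GU_n(q)$ if $\Lambda$ is moving.
\end{thm}

\begin{proof}
As $V$ depends only on $F^\circ$, we may assume that $\Lambda$ consists of forms. By Lemma \ref{upper}, $\Gamma$ is contained in the stated group. A general line in $\Lambda$ has the same exponents as $\Lambda$, and is moving if $\Lambda$ is. Its monodromy group is a subgroup of $\Gamma$. So we may assume that $\Lambda$ is a line. If it has only one exponent, it is the line $tx^{q+1}$, and $\Gamma=\GU_1(q)$ by Lemma \ref{upper}(i). Otherwise Corollary \ref{orbits}(i) applies.

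(i) In type S, $\Gamma$ is transitive on nonzero vectors. By Lemma \ref{ppart} and Theorem \ref{hering}, it contains some $\Sp_{2a}(p^b)$ with $ab=N$, and normalizes the corresponding field $\F_{p^b}$. This subgroup is transitive and centralizes the field. Proposition \ref{field} gives $\F_{p^b}\subseteq\F_q$. Hence $|\Gamma|\ge|\Sp_{2a}(p^b)|\ge|\Sp_{2n}(q)|$.

(ii) In types U and O, the Hermitian or quadratic form takes all $q$ values on $V\smallsetminus\{0\}$. There are exactly $q$ orbits, so $\Gamma$ is transitive on each level set. In type U, Theorem \ref{lps} and Lemma \ref{small} give $\Gamma\ge\SU_n(q)$, and Lemma \ref{upper}(i) finishes the proof. In type O, the same two results show that a proper subgroup $\Gamma$ would centralize a field of order $q^2$. The nonzero singular vectors form an orbit which spans $V$ over $\F_2$, so this contradicts Proposition \ref{field}.
\end{proof}

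\begin{thm}\label{main-weil}
Suppose that $\Lambda$ consists of forms and is defined over the finite field $k$. Let $c_n$ be its leading coefficient, and let $G_{\rm arith}$ be the arithmetic monodromy group over $k$ of the sheaf $\sW$ of Proposition \ref{weil}.
\begin{enumerate}[\rm(i)]
\item Let $\Lambda$ have type S, and let $k\supseteq\F_q$. Then $G=\Sp_{2n}(q)$ if $\Lambda$ is fixed, and $G=\{\pm1\}\times\Sp_{2n}(q)$ if $\Lambda$ is moving. Here $\Sp_{2n}(q)$ acts in a total Weil representation. We have $G_{\rm arith}=\Sp_{2n}(q)$ if $\Lambda$ is fixed and $c_n$ is a square in $k$, and $G_{\rm arith}=\{\pm1\}\times\Sp_{2n}(q)$ otherwise.
\item Let $\Lambda$ have type U, with $p$ arbitrary, and let $k\supseteq\F_{q^2}$. If $\Lambda$ is moving, then $G=G_{\rm arith}=\GU_n(q)$. If $\Lambda$ is fixed, then $G=\SU_n(q)$ and
$$G_{\rm arith}=\bigl\{\sigma\in\GU_n(q):\det\sigma\in\langle\mathrm{Norm}_{k/\F_{q^2}}(-c_n^{1-q})\rangle\bigr\}.$$
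These groups act in the total Weil representation $\zeta_{n,q}$.
\end{enumerate}
\end{thm}

\begin{proof}
Over the stated fields, $\rho$ takes values in $\Sp_{2n}(q)$ and $\GU_n(q)$ respectively. No nontrivial element acts as a scalar in $\omega$ or in $\zeta_{n,q}$. By Proposition \ref{weil}, the monodromy groups are therefore the images of $(\sL_{\chi_2(c_n)},\rho)$ in (i), and of $\rho$ in (ii). Now apply Theorem \ref{main-V}. In (i), use that $\Sp_{2n}(q)$ has no quotient of order $2$ for odd $q$. In (ii), use the formula for $\det\rho$ in Lemma \ref{upper}(i) and the fact that $n$ is odd.
\end{proof}

\section{Monodromy groups: Extraspecial normalizers}

It remains to treat type O and the subspaces with linear terms. Part (i) below is included for completeness. For $x^{q+1}+tx$ it goes back to Pink and Sawin; see \cite{Ka}.

\begin{thm}\label{main-extra}
Suppose that $\Lambda$ has type O, or that some member of $\Lambda$ has a linear term. If $\Lambda$ is a line, take it to be normalized.
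\begin{enumerate}[\rm(i)]
\item If $F^\circ$ is constant on $\Lambda$, then $G=H$.
\item If $F^\circ$ is not constant and the type is S or U, then $G=H\rtimes G^\circ$, where $G^\circ$ is given by Theorem \ref{main-weil}.
\item If $F^\circ$ is not constant and the type is O, then $H\lhd G$ and $G/H=\Omega^-_{2n}(q)$, unless $\Lambda$ is a line $t(x^5+ax^3+a^2x)$ with $a\ne0$. For these lines $G\cong\SL_2(5)$.
\end{enumerate}
\end{thm}

\begin{proof}
Set the lines excluded in (iii) aside until step (d).

(a) \emph{The group $G$ is irreducible.} The exponents of $\Lambda$ have gcd $1$. This is clear if $1$ is an exponent. In type O, a common divisor is odd, divides $q^2-1$, and divides $q^i+1$ for some even $i$; so it is $1$. If $\dim\Lambda\ge2$, then $\Lambda$ contains a normalized line with the same exponents which misses $0$. Indeed, a general line will do unless the direction space is spanned by $x$ and $x^2$, and then we take a general line in the direction $x^2$. Now apply Corollary \ref{orbits}(ii).

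In (i), Lemma \ref{linear} gives $G\le H$, and $H$ has no proper irreducible subgroup. From now on $F^\circ$ is not constant.

(b) \emph{The group $G$ contains $H$.} Let $\overline G$ be $G$ modulo scalars, viewed as a subgroup of $\mathrm{Aut}(H)$. The kernel of $\overline G\to\Gamma$ consists of inner automorphisms, so it is an $\F_p\Gamma$-submodule of $V$. By Theorem \ref{main-V}, $V$ is irreducible and nontrivial. If the kernel is $V$, then $G$ contains a scalar multiple of each element of $H$, and so it contains $[G,H]$. This subgroup of $H$ maps onto $V$, hence equals $H$.

Suppose instead that $\overline G\cong\Gamma$. We contradict (a) by finding a nonscalar operator which commutes with $G$.

If $\Gamma$ has a central element of order $e>1$ prime to $p$, lift it to $s\in G$. Each commutator of $s$ with an element of $G$ is a scalar $\lambda$ with $\lambda^e=1$. Taking determinants gives $\lambda^{p^N}=1$. So $s$ is central and nonscalar. This covers $\Sp_{2n}(q)$, $\GU_n(q)$ and $\SU_3(2)$.

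In the other cases, choose $v\ne0$ nonisotropic in type U and singular in type O, and let $h\in H$ lie over $v$. The stabilizer $\Gamma_v$ multiplies $h$ by a character $\theta_v:\Gamma_v\to Z(H)$. We have
$$\Gamma_v\cong\SU_{n-1}(q)\qquad\text{or}\qquad\Gamma_v\cong\F_q^{2n-2}\rtimes\Omega^-_{2n-2}(q).$$
This group has no quotient of order $p$, unless $\Gamma=\SU_3(3)$. In that case the element $\mathrm{diag}(-1,\sqrt{-1},\sqrt{-1})$ centralizes $\Gamma_v$ and sends $v$ to $-v$, so that $\theta_v=\theta_{-v}=\theta_v^{-1}$. Thus $\theta_v=1$ in every case. The distinct $G$-conjugates of $h$ therefore lie over distinct nonzero vectors, and their sum is the required operator.

(c) In (ii), Lemma \ref{linear} now gives $G=HG^\circ$. By Theorem \ref{main-weil}, the kernel of $G^\circ\to\Gamma$ has order prime to $p$, so $H\cap G^\circ=1$.

In (iii) we have $p=2$, and $\sF_F$ is the whole of $H^1$ of the smooth completion of $C_F$. Both $G$ and $H$ preserve the cup product. An element of $G$ which is trivial on $V$ has the form $\lambda h$, with $\lambda$ scalar and $h\in H$. Then $\lambda^2=1$, so $\lambda h\in H$. Hence $G/H=\Gamma$.

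(d) Finally, let $\Lambda$ be one of the excluded lines. By Corollary \ref{orbits}(ii), $G$ has two irreducible constituents, so it does not contain $H$. The first paragraph of (b) gives $\overline G\cong\Omega_4^-(2)\cong\mathsf A_5$. As in (c), the scalars in $G$ lie in $\{\pm1\}$. If $G$ were $\mathsf A_5$ or $\{\pm1\}\times\mathsf A_5$, the constituents would have degrees $1$ and $3$, which is impossible in a symplectic representation. Therefore $G\cong\SL_2(5)$.
\end{proof}

\end{document}
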